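\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dm}{d^{\,m}_{N,\beta}}
\newcommand{\dmt}{\tilde d^{\,m}_{N,\beta}}
\newcommand{\dzt}{\tilde d^{\,0}_{N,\beta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Uniform mixing and the small mass limit]{A short proof of uniform mixing
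and of the small mass limit for a stochastic nonlinear damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen proved that a stochastic damped wave equation in dimensions 2 and 3, with
a nonlinearity of subquadratic growth, mixes exponentially at a rate independent
of the mass. He also proved that its invariant measure, and the law of its
solution uniformly in time, converge to those of a reaction--diffusion equation
as the mass vanishes. We derive all three results from one energy identity,
applied to a solution, to the difference of two coupled solutions, and to the
difference between the hyperbolic and parabolic solutions. The proof uses no
irreducibility, Malliavin calculus or higher regularity for the wave equation, and
it assumes no ergodic property of the limit equation. It also covers quadratic
growth and rougher noise and data, and it gives a polynomial rate in the mass.
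\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On a smooth bounded domain $\Oc\subset\R^d$, $d=2,3$, with Dirichlet boundary
conditions, consider the wave equation with mass $m>0$
\begin{equation}\label{eq:wave0}
m\,\partial_{tt}u^m+\partial_tu^m=\Delta u^m+\f(u^m)+Q\,\partial_tw .
\end{equation}
Here $\f$ is a dissipative nonlinearity growing like $|x|^\lambda$, $w$ is a
cylindrical Wiener process, and $Q$ may have finite rank. Dropping the inertial
term leaves
\begin{equation}\label{eq:heat0}
\partial_tu^0=\Delta u^0+\f(u^0)+Q\,\partial_tw .
\end{equation}

The convergence of $u^m$ to $u^0$ on bounded time intervals, known as the
Smoluchowski--Kramers approximation, is due to Cerrai and Freidlin \cite{CF1,CF2}.
Br\'ehier and Lei \cite{BL} recently obtained rates for Lipschitz $\f$.
Convergence of invariant measures was proved by Cerrai and Glatt-Holtz \cite{CG},
who need $\lambda=1$ when $d\ge2$; see \cite{CX} for variable friction and
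\cite{LLX} for rates in finite dimensions. For a fixed mass, exponential mixing is
known for faster growing nonlinearities \cite{Mar,LL}.

Nguyen \cite{Ng} treated $d=2,3$ and $\lambda\in[1,2)$. His main results are a
Wasserstein contraction for \eqref{eq:wave0} that is uniform in $m$, the
convergence of the invariant measures, and the convergence of the laws of $u^m(t)$
uniformly in $t\ge0$ \cite[Theorems 2.5--2.7]{Ng}. His proof of the first combines
a gradient bound, obtained by Malliavin calculus, with an irreducibility argument
based on Gaussian small ball estimates. For the other two he bootstraps to uniform
$H^2$ and $L^\infty$ bounds and truncates $\f$. He then invokes the Lipschitz case
from \cite{CG} and a separate mixing theorem for \eqref{eq:heat0}.

We prove the three theorems, in the same distances, without any of these steps.
There are three points to the argument.

First, we pull a second solution toward $u^m$ by a feedback on the forced modes,
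and measure the difference $z$ by the same \emph{nonlinear} energy that controls
$u^m$. The error made by treating $z$ as a solution is
$\f(u^m+z)-\f(u^m)-\f(z)$, which is bounded by $C(1+|u^m|)|z|$. This gives a
pathwise decay estimate whose only random coefficient involves $u^m$ alone and
carries a factor $\sqrt m$ (Lemma~\ref{lem:decay}). No moment bound on the
controlled solution is needed, and the estimate holds for initial points that are
far apart. It therefore replaces both the gradient bound and irreducibility.

Second, the noise cancels in $u^m+m\,\partial_tu^m-u^0$. The energy identity for
this quantity sees $\f$ only through the upper bound on $\f'$. It gives the
finite time limit directly, with no truncation (Proposition~\ref{prop:finite}).

Third, mixing that is uniform in $m$ passes to the limit $m\to0$. The ergodicity
of \eqref{eq:heat0} is thus a consequence of the argument rather than an input.

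Several ideas are borrowed. The energy is that of \cite{CG,Ng}. In
\cite[Lemma 4.2]{Ng} it is already applied, with a similar feedback, to the
difference between a controlled solution and the stochastic convolution. Coupling
by feedback and Girsanov's theorem goes back to \cite{Hai,Mat}, and was used for
the wave equation in \cite{Mar}. That such a coupling can replace irreducibility is
due to Butkovsky, Kulik and Scheutzow \cite[Section 2.2]{BKS}. Step 3 of
Section~\ref{sec:harris} is the weak Harris argument of Hairer, Mattingly and
Scheutzow \cite{HMS}, written out to show that it is uniform in $m$. The functional
in Section~\ref{sec:finite} is a modulated energy, of the kind used for
deterministic hyperbolic relaxation in \cite{BNP}. Combining uniform mixing with a
finite time error bound is a standard device; see \cite{GM,Ng}. What we add is
Lemma~\ref{lem:decay}, Proposition~\ref{prop:finite}, and the short route that they
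allow. We take as known only the well-posedness of the two equations, textbook
stochastic calculus and Sobolev inequalities, and the facts on optimal transport
listed in Section~\ref{sec:setting}.

Section~\ref{sec:results} states the assumptions and the theorems, and
Section~\ref{sec:moments} contains the energy estimates. Mixing is proved in
Section~\ref{sec:ergodic} and the small mass limits in Section~\ref{sec:mass}. Two
standard lemmas are proved in the appendices.

\section{Assumptions and main results}\label{sec:results}

\subsection{Functional setting}\label{sec:setting}

Let $H=L^2(\Oc)$, with norm $\|\cdot\|$ and inner product $\la\cdot,\cdot\ra$. Let
$A=-\Delta$ with Dirichlet conditions, and let $(e_k)$ be an orthonormal basis of
eigenfunctions with eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. We write $\Pi_n$
for the projection onto the first $n$ modes, $H^r=\operatorname{Dom}(A^{r/2})$ and
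$\|u\|_1=\|A^{1/2}u\|$. Since $d\le3$, we have $H^1\subset L^6$. The phase space is
$\Hc=H^1\times H$, and $\pi_1\nu$ is the first marginal of a measure $\nu$ on
$\Hc$. With $F(u)=-Au+\f(u)$, the two equations become
\begin{gather}
\dd u^m=v^m\dd t,\qquad m\,\dd v^m=\big(F(u^m)-v^m\big)\dd t+Q\,\dd w,
\label{eq:wave}\\
\dd u^0=F(u^0)\,\dd t+Q\,\dd w. \label{eq:heat}
\end{gather}

For a continuous cost $\kappa\ge0$ on a Polish space, let
$\W_\kappa(\nu_1,\nu_2)$ be the infimum of $\E\,\kappa(X,Y)$ over all couplings
$X\sim\nu_1$, $Y\sim\nu_2$. Let $\TV(\nu_1,\nu_2)=\sup_B|\nu_1(B)-\nu_2(B)|$. We use
three facts.
\begin{enumerate}
\item[(W1)] If $\kappa\le1$ is a complete metric inducing the topology, then
$\W_\kappa$ is a complete metric inducing weak convergence, and
$\W_\kappa\le\TV$ \cite[Chapter 6]{Vil}.
\item[(W2)] If a Markov kernel $P$ satisfies
$\W_\kappa(P(x,\cdot),P(y,\cdot))\le b\,\kappa(x,y)$ for all $x,y$, then
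$\W_\kappa(P^*\nu_1,P^*\nu_2)\le b\,\W_\kappa(\nu_1,\nu_2)$ for all $\nu_1,\nu_2$
\cite[Theorem 4.8]{Vil}.
\item[(W3)] If $\tilde\kappa(x,y)^2=\kappa(x,y)[1+f(x)+f(y)]$ with $f\ge0$, then
the Cauchy--Schwarz inequality gives
$\W_{\tilde\kappa}(\nu_1,\nu_2)^2\le\W_\kappa(\nu_1,\nu_2)[1+\nu_1(f)+\nu_2(f)]$.
\end{enumerate}

\subsection{Main assumptions}

The following two assumptions are in force throughout.

\begin{assumption}\label{ass:phi}
The function $\f$ is $C^1$ and $\f(0)=0$. For some $\lambda\in[1,2]$, some positive
constants $a,a_1,a_2,a_3$ and all $x\in\R$,
\[
\f'(x)\le a,\qquad |\f'(x)|\le a_1(1+|x|^{\lambda-1}),\qquad
x\f(x)\le-a_2|x|^{\lambda+1}+a_3 .
\]
\end{assumption}

\begin{assumption}\label{ass:Q}
The operator $Q$ is bounded and symmetric on $H$, and
$\Tr(QAQ)=\sum_k\|Qe_k\|_1^2<\infty$. Let $\bar n$ be the first index with
$\alpha_{\bar n}>a$, and let $\Pi=\Pi_{\bar n}$. There is $a_Q>0$ such that
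$\|Qu\|\ge a_Q\|\Pi u\|$ for all $u\in H$.
\end{assumption}

These are implied by the assumptions of \cite{Ng}, where $\lambda<2$ and
$\Tr(QA^3Q)<\infty$.

The map $\f:H^1\to H$ is Lipschitz on bounded sets, and both equations are
classically well posed \cite{CDF,DZ,LR}. Equation \eqref{eq:wave} has a pathwise
unique solution in $C([0,\infty);\Hc)$. Equation \eqref{eq:heat} has a pathwise
unique solution in $C([0,\infty);H)\cap L^2_{\rm loc}H^1$, which lies in
$C([0,\infty);H^1)\cap L^2_{\rm loc}H^2$ if $u^0(0)\in H^1$. The solutions are
unique in law and define Feller semigroups $P^m_t$ on $\Hc$ and $P^0_t$ on $H$.

\subsection{Uniform geometric ergodicity}

We use the distances of \cite{Ng}, which are modeled on \cite{HM,HMS}. For
$U=(u,v)\in\Hc$, put
\[
|U|_m^2=\|u\|^2+m\|u\|_1^2+m^2\|v\|^2,\qquad
V_m(U)=|U|_m^2+m\|u\|_{L^{\lambda+1}}^{\lambda+1}.
\]
Taking the infimum over $C^1$ paths $\xi$ from $U$ to $U'$, define
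\begin{gather*}
\varrho^m_\beta(U,U')=\inf_\xi\int_0^1e^{\beta V_m(\xi(s))}|\xi'(s)|_m\,\dd s,
\qquad \dm=N\varrho^m_\beta\wedge1,\\
\dmt(U,U')=\sqrt{\dm(U,U')\big[1+e^{\beta V_m(U)}+e^{\beta V_m(U')}\big]}.
\end{gather*}

\begin{theorem}\label{thm:mix}
There are $N_0\ge1$ and $\beta_0\in(0,1]$ with the following property. For
$N\ge N_0$ and $\beta\in(0,\beta_0]$, there exist $m_0(\beta)>0$ and
$T^*=T^*(N,\beta)>0$ such that
\begin{equation}\label{eq:mix}
\W_{\dmt}\big((P^m_{nT^*})^*\nu_1,(P^m_{nT^*})^*\nu_2\big)
\le e^{-n}\,\W_{\dmt}(\nu_1,\nu_2)
\end{equation}
for all $m\le m_0(\beta)$, all $n\in\mathbb N$ and all probability measures
$\nu_1,\nu_2$ on $\Hc$. For such $m$, equation \eqref{eq:wave} has exactly one
invariant probability measure $\nu^m$.
\end{theorem}

This contains \cite[Theorem 2.5]{Ng}, with $c^*=1$ in the notation used there.

\subsection{Small mass limits}

On $H$ we use the cost
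\[
\dzt(u,u')=\sqrt{(N\|u-u'\|\wedge1)\big[1+e^{\beta\|u\|^2}+e^{\beta\|u'\|^2}\big]}.
\]
In the next two theorems $N\ge1$, $\beta\in(0,\beta_0]$ and $m\le m_0(\beta_0)$. The
constants $\theta>0$ and $C$ depend only on $\Oc$, $\f$ and $Q$, and $C_R$ depends
also on $R$.

\begin{theorem}\label{thm:inv}
Equation \eqref{eq:heat} has exactly one invariant probability measure $\nu^0$, and
\[
\W_{\dzt}(\pi_1\nu^m,\nu^0)\le C\sqrt N\,m^\theta .
\]
\end{theorem}

\begin{theorem}\label{thm:time}
Suppose that $\|u_0\|_1^2+m\|v_0\|^2\le R^2$. Let $(u^m,v^m)$ and $u^0$ start from
$(u_0,v_0)$ and $u_0$, respectively. Then
\[
\sup_{t\ge0}\W_{\dzt}\big(\Law u^m(t),\Law u^0(t)\big)\le C_R\sqrt N\,m^\theta .
\]
In particular, if $f\in C_b(H)$ satisfies $|f(u)-f(u')|\le L\,\dzt(u,u')$ for all
$u,u'$, then
\[
\sup_{t\ge0}\big|\E f(u^m(t))-\E f(u^0(t))\big|\le C_RL\sqrt N\,m^\theta .
\]
\end{theorem}

The initial data may depend on $m$. These theorems contain
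\cite[Theorems 2.6 and 2.7]{Ng}, where the data are bounded in $H^2\times H^1$ and
no rate is given. We do not claim that $\theta$ is sharp.

\section{A priori moment estimates}\label{sec:moments}

From now on $m\le\min\{1,1/(24a)\}$, and we write $V=V_m$ and $P_t=P^m_t$. The
letters $c$, $C$ and their subscripted versions denote positive constants
depending only on $\Oc$, $\f$ and $Q$, except that $C_R$ may also depend on $R$.

Let $\Phi(x)=-\int_0^x\f$. Since $\Phi(0)=\Phi'(0)=0$ and $\Phi''\ge-a$,
\begin{equation}\label{eq:Phi1}
-\tfrac a2x^2\le\Phi(x)\le-x\f(x)+\tfrac a2x^2 .
\end{equation}
Integrating the other two bounds in Assumption~\ref{ass:phi} gives
\begin{equation}\label{eq:Phi2}
c|x|^{\lambda+1}-C\le\Phi(x)\le C(x^2+|x|^{\lambda+1}).
\end{equation}
For $U=(u,v)$, define the potential, the dissipation and the energy by
\begin{gather*}
G(u)=\tfrac12\|u\|_1^2+\int_\Oc\Phi(u)\,\dd x,\qquad D(U)=\|u\|_1^2+m\|v\|^2,\\
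\Psi(U)=\tfrac12\|u+mv\|^2+\tfrac12m^2\|v\|^2+2mG(u).
\end{gather*}
Fix $\delta=1-a/\alpha_{\bar n}\in(0,1)$.

\begin{lemma}\label{lem:alg}
There is $\gamma\in(0,\frac12]$, independent of $m$, such that for all
$U=(u,v)\in\Hc$,
\begin{gather}
\tfrac18|U|_m^2\le\Psi(U)\le CV(U),\qquad V(U)\le C(1+\Psi(U)),\label{eq:equiv}\\
\gamma\Psi(U)\le\tfrac\delta2D(U)-2\gamma m\la\f(u),u\ra,\label{eq:coerc}\\
\sqrt m\,\|u\|_{L^3}^2\le C|U|_m^2,\qquad
V(U)\le C|U|_m^2\quad\text{if }|U|_m\le1.\label{eq:L3}
\end{gather}
\end{lemma}

\begin{proof}
We have
$\tfrac12\|u+mv\|^2+\tfrac12m^2\|v\|^2\ge\tfrac16\|u\|^2+\tfrac14m^2\|v\|^2$. So
\eqref{eq:equiv} follows from \eqref{eq:Phi1}, \eqref{eq:Phi2} and $am\le1/24$. The
upper bound in \eqref{eq:Phi1} and Poincar\'e's inequality give
$\Psi(U)\le KD(U)-2m\la\f(u),u\ra$ for a constant $K\ge1$. This is \eqref{eq:coerc}
with $\gamma=\delta/(2K)$. Finally, \eqref{eq:L3} follows from
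$\|u\|_{L^3}^2\le\|u\|\,\|u\|_{L^6}\le C\|u\|\,\|u\|_1$ and
$|x|^{\lambda+1}\le x^2+|x|^3$.
\end{proof}

We turn to the energy identity. Let $U=(u,v)$ be a continuous $\Hc$-valued solution
of
\begin{equation}\label{eq:forced}
\dd u=v\,\dd t,\qquad m\,\dd v=\big(F(u)-v+g\big)\dd t+Q\,\dd w,
\end{equation}
where $g$ is a continuous adapted $H$-valued process. Then
\begin{align}
\dd\big[\tfrac12\|u+mv\|^2+mG(u)\big]
&=\big[\la F(u),u\ra+\la g,u+mv\ra+\tfrac12\Tr Q^2\big]\dd t
+\la u+mv,Q\,\dd w\ra,\label{eq:id1}\\
\dd\big[\tfrac12m^2\|v\|^2+mG(u)\big]
&=\big[-m\|v\|^2+\la g,mv\ra+\tfrac12\Tr Q^2\big]\dd t
+\la mv,Q\,\dd w\ra.\label{eq:id2}
\end{align}
Indeed, $\dd(u+mv)=(F(u)+g)\,\dd t+Q\,\dd w$, and in each line the term
$m\la F(u),v\ra$ from It\^o's formula cancels against the derivative of $mG(u)$. To
justify this, differentiate $\int\Phi(u)$ directly and apply $\Pi_n$ inside the
three squared norms. The terms $\la A\Pi_nu,\Pi_nv\ra$ cancel, and all other terms
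converge as $n\to\infty$.

Adding \eqref{eq:id1} and \eqref{eq:id2} and using \eqref{eq:coerc}, we obtain the
inequality on which everything rests:
\begin{equation}\label{eq:master}
\begin{split}
\dd\Psi(U)+\gamma\Psi(U)\,\dd t
\le\big[&-(1-\tfrac\delta2)D(U)+(1-2\gamma m)\la\f(u),u\ra\\
&+\la g,u+2mv\ra+\Tr Q^2\big]\dd t+\dd M,
\end{split}
\end{equation}
where $\dd M=\la u+2mv,Q\,\dd w\ra$. It also holds for the equation without noise,
with the terms $\Tr Q^2$ and $\dd M$ removed.

\begin{lemma}\label{lem:exp}
There is $b_0>0$, independent of $m$, such that the solution $U(t)$ of
\eqref{eq:wave} starting from $U\in\Hc$ satisfies, for all $b\in(0,b_0]$ and
$t\ge0$,
\begin{align}
\E\,e^{bV(U(t))}&\le C\exp\big(Cb\,e^{-\gamma t}V(U)\big),\label{eq:exp1}\\
\E\exp\Big(b\int_0^tD(U(s))\,\dd s\Big)&\le\exp\big(Cb\,(V(U)+t)\big).
\label{eq:exp2}
\end{align}
\end{lemma}

\begin{proof}
Since $x\f(x)\le a_3$, inequality \eqref{eq:master} with $g=0$ gives
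$\dd\Psi+\gamma\Psi\,\dd t\le(C-\frac12D)\,\dd t+\dd M$. Also
$k_0\,\dd\la M\ra\le\frac12D\,\dd t$ for a small constant $k_0>0$. Hence, for any
deterministic $C^1$ function $k:[0,t]\to(0,k_0]$ with $k'\le\gamma k$,
\[
\dd(k\Psi)\le k\big(C-\tfrac14D\big)\dd s+k\,\dd M-\tfrac12k^2\,\dd\la M\ra .
\]
A stochastic exponential has expectation at most one, so
\[
\E\exp\Big(k(t)\Psi(U(t))+\frac14\int_0^tkD\,\dd s\Big)
\le\exp\Big(k(0)\Psi(U)+C\int_0^tk\,\dd s\Big).
\]
In view of \eqref{eq:equiv}, the choice $k(s)=Cb\,e^{\gamma(s-t)}$ gives
\eqref{eq:exp1}, and the choice $k=4b$ gives \eqref{eq:exp2}.
\end{proof}

Set $\beta_0=\min\{1,b_0/8\}$. By \eqref{eq:exp1}, there are $T_0>0$ and $C_0\ge1$,
independent of $m$ and $\beta$, such that
\begin{equation}\label{eq:lyap}
P_te^{8\beta V}\le C_0\,e^{\beta V/2}\qquad\text{for }t\ge T_0,\ \beta\le\beta_0 .
\end{equation}

\section{Uniform geometric ergodicity}\label{sec:ergodic}

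In this section $N\ge1$ and $\beta\le\beta_0$. We abbreviate $d=\dm$,
$\tilde d=\dmt$ and $\varrho=\varrho^m_\beta$. For all $U,Z\in\Hc$,
\begin{equation}\label{eq:dbound}
|Z|_m\wedge1\le d(U,U+Z)\le CNe^{4\beta V(U)}|Z|_m .
\end{equation}
The lower bound is immediate, and so is the upper bound when $|Z|_m>1$. When
$|Z|_m\le1$, integrate along the segment and use
$V(U+sZ)\le4V(U)+4V(Z)\le4V(U)+C$, which follows from \eqref{eq:L3}. In particular,
(W1) applies to the metric $d$.

\subsection{A generalized coupling}

Put $\Theta(U,U')=e^{\beta V(U)}V(U'-U)^{1/2}$. Theorem~\ref{thm:mix} will follow
from \eqref{eq:lyap} and the next estimate.

\begin{proposition}\label{prop:couple}
For each $\beta\le\beta_0$ there is $m_0(\beta)>0$ such that, for all
$m\le m_0(\beta)$, $t\ge T_0$ and $U,U'\in\Hc$, with $\Theta=\Theta(U,U')$,
\begin{equation}\label{eq:couple}
\W_d\big(P_t(U,\cdot),P_t(U',\cdot)\big)
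\le\big(1-e^{-C\Theta^2}\big)^{1/2}+CNe^{-\gamma t/4}\,\Theta .
\end{equation}
\end{proposition}

Let $U(t)=(u(t),v(t))$ solve \eqref{eq:wave} with $U(0)=U$. Define $Z=(z,y)$, path by
path, as the solution of
\begin{equation}\label{eq:Z}
\dot z=y,\qquad m\dot y=-Az-y+\f(u+z)-\f(u)-a\Pi z,\qquad Z(0)=U'-U .
\end{equation}
The nonlinear term is locally Lipschitz from $H^1$ to $H$, so Picard iteration gives
an adapted local solution. The following bound shows that it is global.

\begin{lemma}\label{lem:decay}
Almost surely, for all $t\ge0$,
\[
\Psi(Z(t))\le\Psi(Z(0))
\exp\Big(-\gamma t+C\sqrt m\int_0^t\big(1+\|u(s)\|_1^2\big)\,\dd s\Big).
\]
\end{lemma}

\begin{proof}
We have $|\f'(x)|\le C(1+|x|)$ and $\f(0)=0$. By the mean value theorem, for real
numbers with $|x_2|\le|x_1|$,
\[
|\f(x_1+x_2)-\f(x_1)-\f(x_2)|\le C(1+|x_1|)|x_2|
=C\big(\min\{|x_1|,|x_2|\}+|x_1x_2|\big).
\]
The two ends are symmetric in $x_1,x_2$, so the restriction $|x_2|\le|x_1|$ can be
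dropped. Thus $r=\f(u+z)-\f(u)-\f(z)$ satisfies $|r|\le C(1+|u|)|z|$ pointwise. By
H\"older's inequality, \eqref{eq:L3} and \eqref{eq:equiv},
\begin{equation}\label{eq:r}
m\big(\|r\|^2+\|z\|^2\big)\le Cm\big(1+\|u\|_{L^6}^2\big)\|z\|_{L^3}^2
\le C\sqrt m\,\big(1+\|u\|_1^2\big)\Psi(Z).
\end{equation}

Now $Z$ solves \eqref{eq:forced} without noise, with $g=r-a\Pi z$. So
\eqref{eq:master} reads
\begin{align*}
\tfrac{\dd}{\dd t}\Psi(Z)+\gamma\Psi(Z)\le{}&-(1-\tfrac\delta2)D(Z)
+(1-2\gamma m)\la\f(u+z)-\f(u),z\ra-a\|\Pi z\|^2\\
&+2\gamma m\la r,z\ra+2m\la g,y\ra .
\end{align*}
Since $\f'\le a$, the second and third terms on the right add up to at most
\[
a\|(I-\Pi)z\|^2\le\frac a{\alpha_{\bar n}}\|z\|_1^2\le(1-\delta)D(Z).
\]
The last term is at most $\frac\delta2D(Z)+\frac2\delta m\|g\|^2$. The multiples of
$D(Z)$ cancel, and what remains is at most $Cm(\|r\|^2+\|z\|^2)$. We conclude by
\eqref{eq:r} and Gronwall's lemma.
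\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:couple}]
Take expectations in Lemma~\ref{lem:decay}, and apply \eqref{eq:exp2} with
$b=C\sqrt m$ together with \eqref{eq:equiv}. For $m$ below a threshold $m_0(\beta)$,
this gives
\begin{equation}\label{eq:EZ}
\E|Z(t)|_m^2\le CV(U'-U)\,e^{-\gamma t+C\sqrt m(V(U)+t)}
\le CV(U'-U)\,e^{-\gamma t/2+\beta V(U)} .
\end{equation}
Let $\tilde U(t)=U(t)+Z(t)$. By \eqref{eq:dbound}, the Cauchy--Schwarz inequality,
\eqref{eq:lyap} and \eqref{eq:EZ},
\begin{equation}\label{eq:close}
\E\,d(U(t),\tilde U(t))
\le CN\big(P_te^{8\beta V}(U)\big)^{1/2}\big(\E|Z(t)|_m^2\big)^{1/2}
\le CNe^{-\gamma t/4}\Theta .
\end{equation}

By Assumption~\ref{ass:Q}, the map $Qx\mapsto\Pi x$ is well defined and bounded on
the range of $Q$. Extend it to a bounded operator $B^*$ on $H$. Then $B^*Q=\Pi$, and
so $QB=\Pi$. Therefore $\tilde U$ solves \eqref{eq:wave} from $U'$ with $\dd w$
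replaced by $\dd w+h\,\dd t$, where $h=-aBz$. By \eqref{eq:EZ},
$\E\int_0^\infty\|h\|^2\dd s\le C\Theta^2$. Girsanov's theorem, in the form of
Lemma~\ref{lem:girsanov}, gives
\[
\TV\big(\Law\tilde U(t),P_t(U',\cdot)\big)\le\big(1-e^{-C\Theta^2}\big)^{1/2}.
\]
Together with \eqref{eq:close} and (W1), this proves \eqref{eq:couple}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix}}\label{sec:harris}

Let $m\le m_0(\beta)$. No constant chosen below depends on $m$. Write
\[
\omega_t(U,U')=\W_d\big(P_t(U,\cdot),P_t(U',\cdot)\big),\qquad
S(U,U')=e^{\beta V(U)}+e^{\beta V(U')} .
\]

\smallskip\noindent\emph{Step 1: nearby points.}
If $|U-U'|_m\le1$ and $t\ge T_0$, then \eqref{eq:couple}, \eqref{eq:L3} and
$1-e^{-x}\le x$ give
\[
\omega_t(U,U')\le C_1\big(1+Ne^{-\gamma t/4}\big)e^{\beta V(U)}|U-U'|_m .
\]
Let $N\ge N_0:=\max\{1,4C_1\}$, and choose $T_1\ge T_0$ with
$C_1e^{-\gamma T_1/4}\le\frac14$. For $t\ge T_1$, the right side is at most
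$\frac N2e^{\beta V(U)}|U-U'|_m$. Now let $U,U'$ be arbitrary. Apply this bound to
consecutive points of a fine partition of a $C^1$ path from $U$ to $U'$, and use the
triangle inequality for $\W_d$. The Riemann sums converge to the integral in the
definition of $\varrho$, so
\begin{equation}\label{eq:near}
\omega_t(U,U')\le\tfrac N2\varrho(U,U'),\qquad t\ge T_1 .
\end{equation}

\smallskip\noindent\emph{Step 2: bounded sets.}
Let $R_0=8C_0^2$. On $\{S\le R_0\}$, the function $\Theta$ is bounded by a constant
depending on $\beta$ but not on $m$. The first term in \eqref{eq:couple} is
therefore at most $1-2\varepsilon$ on this set, for some
$\varepsilon=\varepsilon(\beta)\in(0,\frac12)$. Choose $T=T(N,\beta)\ge T_1$ so that
the second term is at most $\varepsilon$ there. Using \eqref{eq:near} where $d<1$,
we get
\begin{equation}\label{eq:far}
\omega_T\le d\quad\text{everywhere},\qquad
\omega_T\le(1-\varepsilon)d\quad\text{on }\{S\le R_0\}.
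\end{equation}

\smallskip\noindent\emph{Step 3: contraction.}
By \eqref{eq:lyap},
\[
S':=P_Te^{\beta V}(U)+P_Te^{\beta V}(U')\le C_0\sqrt{2S}\le\tfrac12\max\{S,R_0\}.
\]
Let $\eta=\varepsilon/R_0$, $\hat d=\sqrt{d\,(1+\eta S)}$ and
$p=(1+\varepsilon/2)/(1+\varepsilon)<1$. By (W3),
\[
\W_{\hat d}\big(P_T(U,\cdot),P_T(U',\cdot)\big)^2\le\omega_T\,(1+\eta S').
\]
We bound the right side using \eqref{eq:far}. If $S\le R_0$, it is at most
$(1-\varepsilon)(1+\varepsilon/2)\,d\le p\,\hat d^{\,2}$. If $S>R_0$, then
$\eta S>\varepsilon$, and it is at most $d\,(1+\eta S/2)\le p\,\hat d^{\,2}$. By (W2),
$P_T^*$ contracts $\W_{\hat d}$ by the factor $\sqrt p$. Since
$\hat d\le\tilde d\le\eta^{-1/2}\hat d$, the map $P_{kT}^*$ contracts $\W_{\tilde d}$
by the factor $(p^k/\eta)^{1/2}$. Choose $k$ so that this is at most $e^{-1}$, and
put $T^*=kT$. Iterating gives \eqref{eq:mix}.

\smallskip\noindent\emph{Step 4: the invariant measure.}
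Let $t,t'\ge nT^*$. Since $d\le\tilde d$ and $d\le1$, it follows from \eqref{eq:mix},
(W3) and \eqref{eq:exp1} that
\[
\W_d\big(P_t(U,\cdot),P_{t'}(U',\cdot)\big)
\le e^{-n}\,\W_{\tilde d}\big(P_{t-nT^*}(U,\cdot),P_{t'-nT^*}(U',\cdot)\big)
\le Ce^{-n}e^{C(V(U)+V(U'))}.
\]
By completeness, $P_t(U,\cdot)$ converges weakly to a measure $\nu^m$ that does not
depend on $U$, and
\begin{equation}\label{eq:rate}
\W_d\big(P_t(U,\cdot),\nu^m\big)\le Ce^{CV(U)}e^{-t/T^*},\qquad t\ge0 .
\end{equation}
The Feller property makes $\nu^m$ invariant. By dominated convergence,
$P_t^*\nu\to\nu^m$ weakly for every $\nu$, so there is no other invariant
probability measure. \qed

\section{Small mass limit}\label{sec:mass}

Call $(u_0,v_0)$ \emph{$R$-admissible} if $\|u_0\|_1^2+m\|v_0\|^2\le R^2$. For such
data, $V(u_0,v_0)\le C_R$. The only new ingredient in this section is the following
bound, whose proof is postponed to Section~\ref{sec:finite}.

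\begin{proposition}\label{prop:finite}
Let $(u^m,v^m)$ and $u^0$ be driven by the same noise and start from
$R$-admissible data $(u_0,v_0)$ and from $u_0$, respectively. Then
\[
\E\|u^m(t)-u^0(t)\|^2\le C_R\sqrt m\,e^{Ct},\qquad t\ge0 .
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:inv} and~\ref{thm:time}}

Let $\W$ be the Wasserstein metric associated with $\|u-u'\|\wedge1$ on $H$. Write
$\mu^m_t=\Law u^m(t)$ and $\mu^0_t=\Law u^0(t)$. Apply \eqref{eq:rate} with $N_0$ and
$\beta_0$, together with \eqref{eq:dbound} and Proposition~\ref{prop:finite}. For
$R$-admissible data and $m\le m_0(\beta_0)$, we obtain
\begin{equation}\label{eq:two}
\W(\mu^m_t,\pi_1\nu^m)\le C_Re^{-c_2t},\qquad
\W(\mu^m_t,\mu^0_t)\le C_R\,m^{1/4}e^{C_2t}.
\end{equation}
The first bound gives $\W(\mu^m_t,\mu^m_T)\le C_Re^{-c_2T}$ for $t\ge T$. The data
$(u_0,0)$ are $R$-admissible for every $m$. Applying this inequality to them and
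letting $m\to0$ with the second bound, we find
\begin{equation}\label{eq:cauchy}
\W(\mu^0_t,\mu^0_T)\le C_Re^{-c_2T},\qquad t\ge T .
\end{equation}

Return to the data $(u_0,v_0)$. For $t\le T$ use the second bound in \eqref{eq:two}.
For $t\ge T$ pass from $\mu^m_t$ to $\mu^0_t$ through $\mu^m_T$ and $\mu^0_T$. In both
cases
\[
\W(\mu^m_t,\mu^0_t)\le C_R\big(e^{-c_2T}+m^{1/4}e^{C_2T}\big).
\]
Choose $T$ with $e^{-(c_2+C_2)T}=m^{1/4}$, and set $\theta=c_2/(8(c_2+C_2))$. Then
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\W(\mu^m_t,\mu^0_t)\le C_R\,m^{2\theta}.
\end{equation}

By \eqref{eq:cauchy}, $\mu^0_t$ has a limit $\nu^0$ as $t\to\infty$, and
\eqref{eq:unif} gives
\begin{equation}\label{eq:invW}
\W(\pi_1\nu^m,\nu^0)\le C_R\,m^{2\theta}.
\end{equation}
Hence $\nu^0=\lim_{m\to0}\pi_1\nu^m$ does not depend on $u_0\in H^1$, and we may take
$u_0=v_0=0$ and $R=1$ in \eqref{eq:invW}. The Feller property makes $\nu^0$
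invariant. Every invariant probability measure of \eqref{eq:heat} is carried by
$H^1$, because all solutions lie in $L^2_{\rm loc}H^1$. It therefore equals $\nu^0$,
by dominated convergence.

It remains to insert the exponential weights. By \eqref{eq:exp1}, the integral of
$e^{\beta_0\|u\|^2}$ against $\mu^m_t$ is at most $C_R$, for all $m$ and $t$. By lower
semicontinuity under weak convergence, the same holds for $\mu^0_t$, $\pi_1\nu^m$
and $\nu^0$. For any two of these measures, (W3) gives
$\W_{\dzt}^2\le C_RN\,\W$. So \eqref{eq:invW} proves Theorem~\ref{thm:inv}, and
\eqref{eq:unif} proves the first claim of Theorem~\ref{thm:time}. The second claim
follows by integrating $|f(u)-f(u')|\le L\,\dzt(u,u')$ against an arbitrary
coupling. \qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{sec:finite}

By \eqref{eq:Phi2}, we can add a constant to $G$ to obtain a function $\bar G$ with
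$\bar G(u)\ge1+\frac12\|u\|_1^2$. Drop the superscript from $(u^m,v^m)$ and set
\[
q=u+mv-u^0,\qquad Y=\tfrac12\|q\|^2+m\bar G(u).
\]
Then $Y(0)\le C_Rm$. The noise cancels in $q$, so that $\dot q=F(u)-F(u^0)$. The
computation that gave \eqref{eq:id1}, justified by the same projection, now gives
\begin{align*}
\dot Y&=\la F(u)-F(u^0),u-u^0\ra-m\la F(u^0),v\ra\\
&\le a\|q-mv\|^2+\tfrac12\sqrt m\,\big(\|F(u^0)\|^2+m\|v\|^2\big)\\
&\le4aY+C\sqrt m\,\big(\|F(u^0)\|^2+m\|v\|^2\big).
\end{align*}
By \eqref{eq:exp2} and Jensen's inequality, $\E\int_0^tm\|v\|^2\dd s\le C_R(1+t)$. By
Lemma~\ref{lem:heat}, $\E\int_0^t\|F(u^0)\|^2\dd s\le C_Re^{Ct}$. Gronwall's lemma
yields
\begin{equation}\label{eq:Y}
\E Y(t)\le C_R\sqrt m\,e^{Ct}.
\end{equation}

We still have to bound $mv(t)$ at a fixed time. Let
$J=\E[\frac12m^2\|v\|^2+m\bar G(u)]$, so that $J(0)=Y(0)$. The stochastic integral in
\eqref{eq:id2} is a martingale, by the bound on $v$ just used. Since
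$m\bar G(u)\le Y$, that identity gives
\[
\dot J=-m\,\E\|v\|^2+\tfrac12\Tr Q^2\le-\tfrac2m\,(J-\E Y)+\tfrac12\Tr Q^2 .
\]
Hence $J(t)\le J(0)+\sup_{s\le t}\E Y(s)+\frac m4\Tr Q^2$. Finally,
$\E\|u-u^0\|^2=\E\|q-mv\|^2\le4\,\E Y+4J$, and the claim follows from \eqref{eq:Y}.
\qed

\appendix

\section{An estimate on the reaction--diffusion equation}

\begin{lemma}\label{lem:heat}
If $u^0(0)=u_0\in H^1$, then
$\E\int_0^t\|F(u^0)\|^2\dd s\le\bar G(u_0)\,e^{Ct}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The $H$-gradient of $\bar G$ is $-F$. Apply It\^o's formula to $\bar G(\Pi_nu^0)$ and
let $n\to\infty$, using that $u^0$ is continuous in $H^1$ and that
$F(u^0)\in L^2_{\rm loc}H$ almost surely. This gives
\[
\dd\bar G(u^0)+\|F(u^0)\|^2\dd t
=\frac12\sum_k\Big(\|Qe_k\|_1^2-\int_\Oc\f'(u^0)(Qe_k)^2\dd x\Big)\dd t
-\la F(u^0),Q\,\dd w\ra .
\]
Since $|\f'(x)|\le C(1+|x|)$ and $H^1\subset L^4$, the sum is at most
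$C(1+\|u^0\|)\Tr(QAQ)\le C\bar G(u^0)$. Stop the local martingale, take
expectations, and apply Gronwall's lemma and then Fatou's lemma.
\end{proof}

\section{An auxiliary result}

The last lemma is Girsanov's theorem combined with the Bretagnolle--Huber
inequality \cite{BH}. Bounds of this type are used in \cite{BKS}.

\begin{lemma}\label{lem:girsanov}
Let $h$ be a continuous adapted $H$-valued process. Let $\tilde U$ solve
\eqref{eq:wave} from $U'$ with $\dd w$ replaced by $\dd w+h\,\dd t$. Then
\[
\TV\big(\Law\tilde U(t),P_t(U',\cdot)\big)^2
\le1-\exp\Big(-\frac12\,\E\int_0^t\|h\|^2\dd s\Big).
\]
\end{lemma}

\begin{proof}
Suppose first that $h$ is progressively measurable and that $\int_0^t\|h\|^2\dd s$ is
bounded. Put
\[
X=\exp\Big(-\int_0^t\la h,\dd w\ra-\frac12\int_0^t\|h\|^2\dd s\Big).
\]
Under the probability measure $X\,\dd\P$, the shifted noise is a cylindrical Wiener
process on $[0,t]$, so $\tilde U(t)$ has law $P_t(U',\cdot)$. The total variation
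distance is therefore at most $\ell:=1-\E(X\wedge1)=\E(X\vee1)-1$. By the
Cauchy--Schwarz and Jensen inequalities,
\[
1-\ell^2=\E(X\wedge1)\,\E(X\vee1)\ge\big(\E\sqrt X\big)^2\ge e^{\E\log X}
=\exp\Big(-\frac12\,\E\int_0^t\|h\|^2\dd s\Big).
\]
In general, switch $h$ off at the time $\tau_k$ when $\int_0^\cdot\|h\|^2\dd s$
reaches $k$. The first case applies to the resulting solution, which agrees with
$\tilde U$ up to $\tau_k$ by pathwise uniqueness. Since $\P(\tau_k<t)\to0$, it
remains to let $k\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BL} C.-E. Br\'ehier and Z. Lei, Strong and weak rates of convergence in the
Smoluchowski--Kramers approximation for stochastic partial differential equations,
arXiv:2604.14752.

\bibitem{BNP} Y. Brenier, R. Natalini and M. Puel, On a relaxation approximation of
the incompressible Navier--Stokes equations, \emph{Proc. Amer. Math. Soc.} 132 (2004).

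\bibitem{BH} J. Bretagnolle and C. Huber, Estimation des densit\'es: risque minimax,
\emph{Z. Wahrsch. Verw. Gebiete} 47 (1979).

\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow, Generalized couplings and
ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020);
arXiv:1806.00395.

\bibitem{CF1} S. Cerrai and M. Freidlin, On the Smoluchowski--Kramers approximation
for a system with an infinite number of degrees of freedom, \emph{Probab. Theory
Related Fields} 135 (2006).

\bibitem{CF2} S. Cerrai and M. Freidlin, Smoluchowski--Kramers approximation for a
general class of SPDEs, \emph{J. Evol. Equ.} 6 (2006).

\bibitem{CG} S. Cerrai and N. Glatt-Holtz, On the convergence of stationary solutions
in the Smoluchowski--Kramers approximation of infinite dimensional systems,
\emph{J. Funct. Anal.} 278 (2020); arXiv:1806.05319.

\bibitem{CX} S. Cerrai and M. Xie, On the small-mass limit for stationary solutions
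of stochastic wave equations with state dependent friction, arXiv:2309.01549.

\bibitem{CDF} H. Crauel, A. Debussche and F. Flandoli, Random attractors,
\emph{J. Dynam. Differential Equations} 9 (1997).

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{GM} N. Glatt-Holtz and C. Mondaini, Long-term accuracy of numerical
approximations of SPDEs with the stochastic Navier--Stokes equations as a paradigm,
arXiv:2302.01461.

\bibitem{Hai} M. Hairer, Exponential mixing properties of stochastic PDEs through
asymptotic coupling, \emph{Probab. Theory Related Fields} 124 (2002).

\bibitem{HM} M. Hairer and J. Mattingly, Spectral gaps in Wasserstein distances and
the 2D stochastic Navier--Stokes equations, \emph{Ann. Probab.} 36 (2008).

\bibitem{HMS} M. Hairer, J. Mattingly and M. Scheutzow, Asymptotic coupling and a
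general form of Harris' theorem with applications to stochastic delay equations,
\emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{LL} R. Liu and K. Lu, Spectral gap for the three-dimensional damped cubic
wave equation with degenerate noise, arXiv:2608.28459.

\bibitem{LLX} S. Liu, W. Liu and L. Xu, Long term convergence rate of
Smoluchowski--Kramers approximation by Stein's method, arXiv:2602.00875.

\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential
Equations: An Introduction}, Springer, 2015.

\bibitem{Mar} D. Martirosyan, Exponential mixing for the white-forced damped
nonlinear wave equation, \emph{Evol. Equ. Control Theory} 3 (2014); arXiv:1404.4697.

\bibitem{Mat} J. Mattingly, Exponential convergence for the stochastically forced
Navier--Stokes equations and other partially dissipative dynamics, \emph{Comm. Math.
Phys.} 230 (2002).

\bibitem{Ng} H. D. Nguyen, The small mass limit for long time statistics of a
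stochastic nonlinear damped wave equation, arXiv:2208.13287.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
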